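\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Rigidity for the critical $p$-Laplace equation]{A short proof of rigidity for the critical $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that, for every $1<p<n$, all positive solutions of the critical $p$-Laplace equation on $\RR^n$ are Aubin-Talenti bubbles. Nothing is assumed on the energy or on the behavior at infinity. The result contains the Euclidean classification theorems of Catino, Monticelli and Roncoroni, and was first obtained in this generality by Zhang, through blow-up analysis and a Schoen-type Harnack inequality. Here it follows by testing the Obata-type identity once, with an explicit cutoff function built from the solution.
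\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35J92, 35B33, 35B53}

\section{Introduction}

Let $n\geq 2$ and $1<p<n$. This paper is about the critical $p$-Laplace equation
\begin{equation}\label{eq-pl}
\Delta_p u+u^{p^*-1}=0\quad\text{in }\RR^n,
\end{equation}
where
$$
\Delta_p u:=\diver(|\nabla u|^{p-2}\nabla u)\qquad\text{and}\qquad p^*:=\frac{np}{n-p}.
$$
We also write $p':=\frac{p}{p-1}$. The extremals of the sharp Sobolev inequality, found by Aubin \cite{Aubin} and Talenti \cite{Tal}, provide the positive solutions
\begin{equation}\label{tal}
\mathcal U_{\lambda,x_0}(x):=\left(\frac{\lambda^{\frac1{p-1}}\,n^{\frac1p}\big(\frac{n-p}{p-1}\big)^{\frac1{p'}}}{\lambda^{p'}+|x-x_0|^{p'}}\right)^{\frac{n-p}{p}},\qquad \lambda>0,\ x_0\in\RR^n,
\end{equation}
known as bubbles. The classification problem reads:

\medskip

{\em Does \eqref{eq-pl} have any positive solution besides the bubbles?}

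\medskip

For $p=2$ the answer is no, as Caffarelli, Gidas and Spruck \cite{CGS} showed using moving planes and the Kelvin transform. For $p\neq2$, solutions of finite energy were classified in \cite{DMMS,Vetois,Sc} by moving planes, and then in \cite{CFR} by integral identities.

Solutions of possibly infinite energy were treated by Catino, Monticelli and Roncoroni \cite{CMR}. Their classification is unconditional when $n=2$, and when $n=3$ and $\frac32<p<2$. For other $n$ and $p$ it requires a bound on the growth of the energy or of $u$. The unconditional range was enlarged to $p>\frac{n+1}{3}$ by Ou \cite{Ou}, and slightly further by V\'etois \cite{Vetois2}.

The whole range $1<p<n$ was reached by Zhang \cite{Zhang}, in three stages. Solutions that attain their maximum are classified first. Blow-up analysis, potential estimates and a Pohozaev identity then give a Harnack inequality of Schoen type. Finally, a theorem of Ciraolo and Gatti \cite{CG} on bounded solutions is applied. The extensions by Le \cite{Le} to anisotropic operators, and by He, Sun and Wang \cite{HSW} to manifolds with nonnegative Ricci curvature, also pass through such a Harnack inequality.

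\medskip

Our purpose is to give a direct proof of the full classification.

\begin{theorem}\label{t-main}
Let $n\geq2$, $1<p<n$, and let $u$ be a positive weak solution of \eqref{eq-pl}. Then $u=\mathcal U_{\lambda,x_0}$ for some $\lambda>0$ and $x_0\in\RR^n$.
\end{theorem}

The notion of weak solution is that of \cite{CMR}, so Theorems 1.1--1.4 of that paper and their corollaries are special cases of Theorem \ref{t-main}.

To a positive solution $u$ we associate
\begin{equation}\label{def}
v:=u^{-\frac{p}{n-p}},\qquad X:=|\nabla v|^{p-2}\nabla v,\qquad P:=\frac{\diver X}{n},\qquad E:=\nabla X-P\Id .
\end{equation}
The traceless tensor $E$ vanishes identically exactly when $u$ is a bubble. We deduce Theorem \ref{t-main} by letting $R\to\infty$ in the following estimate.

\begin{proposition}\label{p-key}
Let $u$ be a positive weak solution of \eqref{eq-pl}. There is $C=C(n,p)$ such that, for every $R>0$,
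$$
\int_{B_{R/2}}v^{1-n}|E|^2\leq
\begin{cases}
CR^{-1}&\text{if }1<p\leq\frac{n+1}{2},\\[4pt]
CR^{n-2p}\,\big(\sup_{B_R}v\big)^{2p-n-1}&\text{if }\frac{n+1}{2}<p<n.
\end{cases}
$$
\end{proposition}

As in \cite{CMR}, we start from the identity
\begin{equation}\label{obata}
\diver(v^{1-n}EX)=v^{1-n}\tr(E^2).
\end{equation}
It originates in the work of Obata \cite{Obata} and Gidas and Spruck \cite{GS} for $p=2$, and of Serrin and Zou \cite{SZ} for general $p$. Testing \eqref{obata} with a standard cutoff function leaves the error $R^{-2}\int_{B_R}v^{1-n}|X|^2$. The hypotheses in \cite{CMR} serve to control this term.

We change the cutoff function instead. If $u$ is a bubble, then
$$
y(x):=x-\frac{X(x)}{P(x)}
$$
is constant and equal to its center. For a general solution one has $|\nabla y|\leq C|E|/P$. A cutoff function evaluated at $y(x)$, rather than at $x$, therefore produces an error which is \emph{quadratic} in $E$. This error can be absorbed wherever $|x-y(x)|$ is small compared with the distance from $x$ to $\partial B_R$. At the remaining points the usual error survives, but there the equation itself gives pointwise bounds for $1/v$ and $|\nabla v|/v$, and these suffice.

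This cutoff function is the only new ingredient. The facts in Section \ref{s-pre} are known: see \cite{SZ,CFR,Ou}, and \cite{CFP} for the role of the function $P$. We prove them again, quoting only standard local theory for the $p$-Laplacian. For $p=2$ the map $y$ is, up to normalization, the horizontal part of Epstein's envelope of horospheres \cite{Ep}. We do not know of an earlier use of it to localize \eqref{obata}. Since $y$ is defined through the affine structure of $\RR^n$, our argument does not cover the Riemannian extension sketched in the appendix of \cite{CMR}, for which we refer to \cite{HSW}.

\medskip

Section \ref{s-pre} contains the weak form of \eqref{obata} and an elementary lower bound for $u$. In Section \ref{s-cut} we construct the cutoff function and prove Proposition \ref{p-key}. Theorem \ref{t-main} is proved in Section \ref{s-rig}.

\section{Preliminaries}\label{s-pre}

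Throughout, $B_R$ is the open ball of radius $R$ centered at the origin. For a vector field $Y$ we set $(\nabla Y)_{ij}:=\partial_jY_i$. Matrices carry the Hilbert-Schmidt norm, and repeated indices are summed.

\subsection{The integral identity}

\begin{definition}\label{d-weak}
A positive function $u\in W^{1,p}_{\rm loc}(\RR^n)\cap L^\infty_{\rm loc}(\RR^n)$ is a weak solution of \eqref{eq-pl} if
$$
\int|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle=\int u^{p^*-1}\psi
$$
for every $\psi\in W^{1,p}(\RR^n)$ with compact support.
\end{definition}

We use the following regularity results. If $u\in W^{1,p}_{\rm loc}(\RR^n)\cap L^\infty_{\rm loc}(\RR^n)$ and $\Delta_pu\in L^\infty_{\rm loc}(\RR^n)$, then
\begin{equation}\label{reg}
u\in C^{1,\alpha}_{\rm loc}(\RR^n)\qquad\text{and}\qquad|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}(\RR^n).
\end{equation}
See \cite{DiB,Tol} for the first assertion, and \cite{CM} or \cite[Theorem 1.1]{ACF} for the second. By the strong maximum principle \cite{Vaz}, the continuous representative of a positive weak solution of \eqref{eq-pl} is positive at every point. By classical elliptic regularity it is smooth outside the critical set $\Omega_{cr}:=\{\nabla u=0\}$.

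It is convenient to write
$$
\mathcal H:=C^0(\RR^n)\cap W^{1,2}_{\rm loc}(\RR^n),
$$
both for functions and for vector fields. This class is closed under products and under composition with locally Lipschitz maps. Two of its elements have the same gradient almost everywhere on the set where they coincide.

\begin{lemma}\label{l-P}
Let $u$ be a positive weak solution of \eqref{eq-pl}, and let $v,X,P,E$ be as in \eqref{def}. Then $X,P\in\mathcal H$ and
\begin{equation}\label{eq-P}
vP=\kappa+\frac{|\nabla v|^p}{p'}=\kappa+\frac{|X|^{p'}}{p'},\qquad\text{where }\ \kappa:=\frac1n\Big(\frac{p}{n-p}\Big)^{p-1}.
\end{equation}
In particular $P>0$. Moreover, almost everywhere,
\begin{equation}\label{eq-dP}
v\,\partial_jP=E_{ij}\,\partial_iv
\end{equation}
and
\begin{equation}\label{eq-coer}
\tr(E^2)\geq c_p|E|^2,\qquad\text{where }\ c_p:=\min\Big\{p-1,\frac1{p-1}\Big\}.
\end{equation}
\end{lemma}

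\begin{proof}
From $u=v^{-\frac{n-p}{p}}$ we get
$$
X=-n\kappa\,v^{\frac n{p'}}|\nabla u|^{p-2}\nabla u\qquad\text{and}\qquad v^{\frac n{p'}}u^{p^*-1}=\frac1v .
$$
Hence $X\in\mathcal H$ by \eqref{reg}, and the product rule together with \eqref{eq-pl} gives
$$
\diver X=\frac{n}{p'}\frac{|\nabla v|^p}{v}+\frac{n\kappa}{v}.
$$
This is \eqref{eq-P}, and it shows that $P\in\mathcal H$.

The function $\xi\mapsto|\xi|^{p'}/p'$ is $C^1$, and its gradient at $\xi=X$ equals $\nabla v$. Differentiating \eqref{eq-P} we thus find $v\,\partial_jP+P\,\partial_jv=\partial_iv\,\partial_jX_i$, which is \eqref{eq-dP}.

Almost everywhere on $\Omega_{cr}=\{X=0\}$ we have $\nabla X=0$. Since $\diver X=nP>0$, the set $\Omega_{cr}$ has measure zero. At a point outside $\Omega_{cr}$, choose orthonormal coordinates with $e_1=\nabla v/|\nabla v|$. At that point
$$
\nabla X=|\nabla v|^{p-2}A\,\nabla^2v,\qquad A=\operatorname{diag}(a_1,\dots,a_n):=\operatorname{diag}(p-1,1,\dots,1).
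$$
So $A^{-1}E$ is symmetric, and
$$
\tr(E^2)=\sum_{i,j}E_{ij}E_{ji}=\sum_{i,j}\frac{a_j}{a_i}E_{ij}^2\geq c_p|E|^2 .
$$
\end{proof}

We can now prove the weak form of \eqref{obata}.

\begin{lemma}\label{l-id}
Let $u$ be a positive weak solution of \eqref{eq-pl}. For every $\phi\in\mathcal H$ with compact support,
\begin{equation}\label{eq-id}
\int v^{1-n}\tr(E^2)\,\phi=-\int v^{1-n}\langle EX,\nabla\phi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Distributional derivatives commute, so $\partial_iE_{ij}=\partial_j\diver X-\partial_jP=(n-1)\partial_jP$. Since $E$ and $\nabla P$ belong to $L^2_{\rm loc}$, by density
$$
\int E_{ij}\,\partial_iY_j=(1-n)\int Y_j\,\partial_jP
$$
for every compactly supported vector field $Y\in W^{1,2}(\RR^n)$. Take $Y=v^{1-n}\phi X$. By \eqref{eq-dP}, the term in which $\partial_i$ falls on $v^{1-n}$ equals the right-hand side. What remains is
$$
\int v^{1-n}\phi\,E_{ij}\,\partial_iX_j+\int v^{1-n}E_{ij}X_j\,\partial_i\phi=0 .
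$$
Finally, $E_{ij}\,\partial_iX_j=\tr(E^2)+P\tr E=\tr(E^2)$.
\end{proof}

\subsection{An a priori estimate}

The following comparison with the fundamental solution is classical (see \cite[Lemma 2.3]{SZ}). We need it only when $p>\frac{n+1}{2}$.

\begin{lemma}\label{l-low}
Let $u$ be a positive weak solution of \eqref{eq-pl}. There is $K>0$, depending on $u$, such that $\sup_{B_R}v\leq KR^{p'}$ for every $R\geq1$.
\end{lemma}

\begin{proof}
Let $m:=\min_{\overline{B_1}}u>0$. The function $h(x):=m|x|^{-\frac{n-p}{p-1}}$ is $p$-harmonic away from the origin. For $\delta>0$, set $\psi:=(h-u-\delta)_+$ outside $B_1$ and $\psi:=0$ in $B_1$. Then $\psi$ is Lipschitz with compact support in $\{|x|>1\}$, and
$$
\int_{\{\psi>0\}}\big\langle|\nabla h|^{p-2}\nabla h-|\nabla u|^{p-2}\nabla u,\nabla h-\nabla u\big\rangle=-\int u^{p^*-1}\psi\leq0 .
$$
The map $\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone, so $\nabla\psi=0$ almost everywhere and $\psi\equiv0$. Letting $\delta\to0$ we get $u\geq h$ outside $B_1$. Hence $u\geq mR^{-\frac{n-p}{p-1}}$ in $B_R$ for $R\geq1$, which is the claim with $K=m^{-\frac p{n-p}}$.
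\end{proof}

\section{A cutoff function adapted to the solution}\label{s-cut}

In this section $u$ is a positive weak solution of \eqref{eq-pl} and $R>0$ is fixed. We set
$$
W:=\frac XP\in\mathcal H\qquad\text{and}\qquad d(x):=(R-|x|)_+ ,
$$
so that the map $y$ of the introduction is $x-W$. Almost everywhere,
$$
\nabla W-\Id=\frac EP-\frac{X\otimes\nabla P}{P^2},
$$
while \eqref{eq-dP} and \eqref{eq-P} give
$$
|X||\nabla P|\leq\frac{|\nabla v|^p}{v}|E|\leq p'P|E| .
$$
Thus $|\nabla W-\Id|\leq(1+p')|E|/P$. Multiplying by $|X|=P|W|$, we obtain
\begin{equation}\label{eq-W}
|X|\,|\nabla W-\Id|\leq(1+p')\,|W|\,|E| .
\end{equation}

Our cutoff function is $d(x-Z(x))$, where $Z$ is the field $W$ truncated at length $\eps d$.

\begin{lemma}\label{l-cut}
Let $0<\eps\leq\frac12$ and
$$
F:=\{x\in B_R\,:\,|W(x)|>\eps d(x)\}.
$$
There exists $\eta\in\mathcal H$ such that $\frac12d\leq\eta\leq2d$ in $\RR^n$ and
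\begin{equation}\label{eq-cut}
|X||\nabla\eta|\leq2(1+p')\,\eps\,\eta\,|E|+3\sqrt n\,|X|\,\mathbf 1_F\qquad\text{a.e. in }B_R .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\RR^n$ and $s\geq0$, let $\Pi(\xi,s)$ be the point of $\{z\in\RR^n:|z|\leq s\}$ nearest to $\xi$. The map $\Pi$ is $1$-Lipschitz in each of its two arguments. Therefore
$$
Z:=\Pi(W,\eps d)\qquad\text{and}\qquad\eta(x):=d\big(x-Z(x)\big)
$$
belong to $\mathcal H$. Since $d$ is $1$-Lipschitz, we have $|\eta-d|\leq|Z|\leq\eps d$, and so $\frac12d\leq\eta\leq2d$. For the same reason
$$
|\nabla\eta|\leq|\nabla Z-\Id|\qquad\text{a.e.}
$$

On $B_R\setminus F$ we have $Z=W$, hence $\nabla Z=\nabla W$ almost everywhere. Also $|W|\leq\eps d$ on this set, so \eqref{eq-W} gives
$$
|X||\nabla\eta|\leq(1+p')\,\eps d\,|E|\qquad\text{a.e. in }B_R\setminus F.
$$

On the open set $F$ we have $Z=\eps d\,\nu$ with $\nu:=W/|W|$, so that
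$$
\nabla Z=\eps\,\nu\otimes\nabla d+\frac{\eps d}{|W|}(\Id-\nu\otimes\nu)\nabla W .
$$
Here $\Id-\nu\otimes\nu$ is an orthogonal projection and $\eps d<|W|$. It follows that
$$
|\nabla Z-\Id|\leq\sqrt n+\eps+\frac{\eps d}{|W|}\big(\sqrt n+|\nabla W-\Id|\big)\leq3\sqrt n+\frac{\eps d}{|W|}|\nabla W-\Id| .
$$
Using \eqref{eq-W} again,
$$
|X||\nabla\eta|\leq3\sqrt n\,|X|+(1+p')\,\eps d\,|E|\qquad\text{a.e. in }F.
$$
Since $d\leq2\eta$, the two cases together give \eqref{eq-cut}.
\end{proof}

\subsection{Proof of Proposition \ref{p-key}}

In this proof $C$ denotes constants depending only on $n$ and $p$. Let $\eta$ and $F$ be given by Lemma \ref{l-cut} with
$$
\eps:=\frac{c_p}{8n(1+p')},
$$
and set
$$
I:=\int v^{1-n}|E|^2\eta^{2n}.
$$
This integral is finite, because $E\in L^2_{\rm loc}$ and $\eta$ vanishes outside $B_R$. We take $\phi=\eta^{2n}$ in \eqref{eq-id}. By \eqref{eq-coer} and \eqref{eq-cut},
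\begin{align*}
c_pI&\leq2n\int_{B_R}v^{1-n}|E|\,|X||\nabla\eta|\,\eta^{2n-1}\\
&\leq\frac{c_p}{2}I+C\int_Fv^{1-n}|E||X|\,\eta^{2n-1}.
\end{align*}
Young's inequality and $\eta\leq2d$ then yield
\begin{equation}\label{eq-I}
I\leq C\int_Fv^{1-n}|X|^2d^{2n-2}.
\end{equation}

We bound the last integrand pointwise. By \eqref{eq-P}, at every point of $F$
$$
\eps d<|W|=\frac{v\,|\nabla v|^{p-1}}{\kappa+|\nabla v|^p/p'}\leq\frac{Cv}{1+|\nabla v|}.
$$
Hence
\begin{equation}\label{eq-F}
d\leq Cv\qquad\text{and}\qquad|X|=|\nabla v|^{p-1}\leq C\Big(\frac vd\Big)^{p-1}\qquad\text{on }F.
\end{equation}
We insert the second inequality in \eqref{eq-I}. Since $\eta\geq R/4$ on $B_{R/2}$, we get
\begin{equation}\label{eq-last}
\int_{B_{R/2}}v^{1-n}|E|^2\leq\frac{C}{R^{2n}}\int_Fv^{2p-n-1}d^{2n-2p}.
\end{equation}

If $p\leq\frac{n+1}{2}$, the exponent $2p-n-1$ is nonpositive. By the first inequality in \eqref{eq-F}, the integrand on the right of \eqref{eq-last} is then at most $Cd^{n-1}\leq CR^{n-1}$.

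If $\frac{n+1}{2}<p<n$, both exponents are positive, and the integrand is at most $\big(\sup_{B_R}v\big)^{2p-n-1}R^{2n-2p}$.

In either case the proposition follows from $|F|\leq|B_R|\leq CR^n$. \qed

\section{Rigidity}\label{s-rig}

\subsection{Proof of Theorem \ref{t-main}}

Let $R\geq1$. We combine Proposition \ref{p-key} with Lemma \ref{l-low} and the identity
$$
n-2p+p'(2p-n-1)=-\frac{n-p}{p-1}.
$$
This gives, with $C$ independent of $R$,
$$
\int_{B_{R/2}}v^{1-n}|E|^2\leq
\begin{cases}
CR^{-1}&\text{if }1<p\leq\frac{n+1}{2},\\[2pt]
CR^{-\frac{n-p}{p-1}}&\text{if }\frac{n+1}{2}<p<n.
\end{cases}
$$
Letting $R\to\infty$ we find $E=0$ almost everywhere. By \eqref{eq-dP}, the function $P\in\mathcal H$ is then a positive constant. Since $\nabla X=P\Id$, we have $X=P(x-x_0)$ for some $x_0\in\RR^n$. Now \eqref{eq-P} determines $v$:
$$
v(x)=\frac{P^{p'-1}}{p'}\Big(\lambda^{p'}+|x-x_0|^{p'}\Big),\qquad\text{where }\ \lambda:=\frac{(p'\kappa)^{1/p'}}{P}.
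$$
By the definition of $\kappa$,
$$
\frac{p'}{P^{p'-1}}=\lambda^{\frac1{p-1}}\,p'\,(p'\kappa)^{-\frac1p}=\lambda^{\frac1{p-1}}\,n^{\frac1p}\Big(\frac{n-p}{p-1}\Big)^{\frac1{p'}} .
$$
Comparing with \eqref{tal}, we conclude that $u=v^{-\frac{n-p}{p}}=\mathcal U_{\lambda,x_0}$. \qed

\end{document}
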